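\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\TT}{\widetilde{\mathcal{T}}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Solving the gluing equations by linear iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the complete hyperbolic structure of a cusped $3$--manifold in terms of an arbitrary ideal triangulation. The logarithms of the moduli of the shapes are limits of ratios of integers, namely of entries in high powers of the edge Laplacian of the universal cover. The triangulation need not be geometric or carry an angle structure. A similar formula gives the marked length spectrum of a closed hyperbolic $3$--manifold. The proof compares the Laplacian with the curl operator of hyperbolic space near frequency zero.
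\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic $3$--manifold of finite volume is determined by its topology, hence by the combinatorics of any triangulation. The method of Casson and Rivin \cite{rivin, futer-gueritaud} tries to make this dependence explicit. It replaces Thurston's polynomial gluing equations by two simpler tasks:
\begin{enumerate}[(I)]
\item find positive dihedral angles satisfying a linear system;
\item maximize the volume, a concave function of these angles.
\end{enumerate}
Gu\'eritaud \cite{gueritaud} carried this out for solid tori with convex ideal boundary. He showed that they are parametrized by their dihedral angles, a polyhedral analogue of Thurston's bending conjecture (for which see now \cite{dular-schlenker, dular}).

The method needs a good triangulation to start with. Step (I) may have no solution, and step (II) produces the metric only if the triangulation is \emph{geometric}, i.e. realized by positively oriented tetrahedra. In a convex ball or solid torus, coning provides such a triangulation. Ge \cite{ge} recently proved that every cusped hyperbolic $3$--manifold has one, but he obtains it by subdividing the Epstein--Penner decomposition, which is built from the metric. In a closed manifold there may be no geometric triangulation spun about a given geodesic \cite{fps}. For a general triangulation, one is left with a nonlinear system having many solutions, among which the right one is recognized by its volume \cite{francaviglia}. This suggests the following question.

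\begin{question}
Can the hyperbolic structure be extracted by a linear procedure from an arbitrary triangulation, with no positivity assumption?
\end{question}

We show that it can. Lift an ideal triangulation to the universal cover, let $\partial$ be the boundary operator from triangles to edges, and let $L$ be a large integer. For opposite edges $e,e'$ of a tetrahedron of shape $z$, the $(e,e')$ entry of the integer matrix $(L-\partial\partial^*)^n$, divided by a factor depending only on $n$, converges to $\log|z|$. The same holds for the cross--ratio of any four cusp points. Since some cross--ratios are known in advance, the factor can be eliminated. This gives a formula for all the shapes and for the holonomy (Theorem \ref{main} and Corollary \ref{shapes}). For closed manifolds the same iteration gives the lengths of all closed geodesics (Theorem \ref{closed}). Mostow--Prasad rigidity is not used: these formulas are an explicit form of it.

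The idea of the proof is as follows. Iteration damps every chain whose coboundary is not very small. The surviving chains come from $1$--forms on $\HH$ on which the curl operator is very small. At the eigenvalue $0$ of curl sits a single irreducible representation of $\mathrm{PSL}_2(\mathbb{C})$, whose invariant inner product is the logarithm of the cross--ratio. We prove that a quadratic form on a thin spectral window around $0$, if it is invariant under a lattice, is nearly a multiple of that inner product. So the triangulation affects the limit only through one scalar. Cusps are the main source of difficulty, because edges have infinite length and the usual comparison between $\ell^2$ chains and $L^2$ forms is not available. We truncate the edges at logarithmic depth and dispose of their ends by averaging over parabolic elements.

Section \ref{statement} contains the definitions and statements. Section \ref{continuous} treats invariant operators at low frequency on $\HH$. In Section \ref{discrete} we pass from forms to chains and bound the scalar from below. The cusped and closed cases are completed in Sections \ref{cusped} and \ref{compact}.

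The closest earlier work we know is Lott's. He computed the large--time decay of the heat kernel on $1$--forms of $\HH$ \cite{lott-heat}. In \cite{lott-deloc} he asked for a topological invariant reproducing the marked length spectrum, and recovered that spectrum, for closed manifolds, from the delocalized $L^2$ torsion computed in the hyperbolic metric. Powers of combinatorial Laplacians were interpreted as signed random walks, and related to homology and decay rates, in \cite{pr, hopfner}. We also borrow several ideas. The comparison of chains and forms near the bottom of the spectrum goes back to \cite{dodziuk, gromov-shubin}. Proposition \ref{schur} is a quantitative relative of the Cowling--Steger irreducibility theorem \cite{cowling-steger}, and its proof by a variance estimate is modelled on quantum ergodicity arguments such as \cite{lemasson-sahlsten}.

\section{The main result}\label{statement}

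Let $G=\mathrm{PSL}_2(\mathbb{C})$, let $\Gamma\subset G$ be a torsion--free lattice, and let $M=\Gamma\backslash\HH$. A \emph{triangulation} $\mathcal{T}$ of $M$ is a finite family of tetrahedra with faces glued in pairs, together with a homeomorphism from the resulting space to $M$. If $M$ has cusps, the vertices are first removed and $\mathcal{T}$ is called \emph{ideal}. Nothing is assumed about the position of $\mathcal{T}$ with respect to the metric.

Let $\TT$ be the lift of $\mathcal{T}$ to the universal cover, vertices included. It is simply connected, and $\Gamma$ acts freely on its edges, triangles and tetrahedra. In the ideal case we identify each vertex of $\TT$ with the point of $\partial_\infty\HH=\mathbb{C}\cup\{\infty\}$ fixed by its stabilizer. Let $C_i$ be the real Hilbert space of square--summable $i$--chains of $\TT$, in which the cells form an orthonormal basis. The boundary maps $\partial:C_3\to C_2\to C_1$ are bounded, and so is $\partial:C_1\to C_0$ if $M$ is closed. Define an operator on $C_1$ by
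$$\Delta=\partial\partial^* \quad\text{if $M$ has cusps},\qquad \Delta=\partial\partial^*+\partial^*\partial\quad\text{if $M$ is closed}.$$
Fix an integer $L\geq\|\Delta\|$. In the ideal case, three times the largest valence of an edge will do. For finite edge paths $\sigma,\sigma'$ of $\TT$, viewed as chains, put
\begin{equation}\label{count}
N_n(\sigma,\sigma')=\langle (L-\Delta)^n\sigma,\sigma'\rangle\in\mathbb{Z}.
\end{equation}
This is a weighted and signed count of $n$--step walks from edges of $\sigma$ to edges of $\sigma'$. It depends only on the combinatorics of a finite part of $\TT$.

For distinct points $a,b,a',b'$ of $\mathbb{C}\cup\{\infty\}$, write
$$[a,b;a',b']=\log\frac{|a-b'|\,|b-a'|}{|a-a'|\,|b-b'|}~.$$

\begin{theorem}\label{main}
Let $\mathcal{T}$ be any ideal triangulation of a cusped hyperbolic $3$--manifold $M$. There exist $\kappa>0$ and positive numbers $m_n$ with the following property. For all distinct vertices $a,b,a',b'$ of $\TT$, and all edge paths $\sigma$ from $a$ to $b$ and $\sigma'$ from $a'$ to $b'$,
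$$\frac{N_n(\sigma,\sigma')}{m_n}=[a,b;a',b']+O(n^{-\kappa})\qquad\text{as } n\to\infty.$$
\end{theorem}

To eliminate $m_n$, choose two distinct vertices $u,v$ and a nontrivial $p\in\Gamma$ fixing $u$. Let $\sigma_0$ be an edge path from $u$ to $v$, let $\sigma_0'$ be one from $p^2v$ to $pv$, and put $N^0_n=N_n(\sigma_0,\sigma'_0)$.

\begin{corollary}\label{shapes}
For $a,b,a',b',\sigma,\sigma'$ as in Theorem \ref{main},
\begin{equation}\label{formula}
\frac{|a-b'|\,|b-a'|}{|a-a'|\,|b-b'|}=\lim_{n\to\infty}2^{\,N_n(\sigma,\sigma')/N_n^0}.
\end{equation}
In particular, if $a,b,a',b'$ span a tetrahedron of $\TT$, then its shape $z=\frac{(a-b')(b-a')}{(a-a')(b-b')}$ satisfies
$$|z|=\lim_{n\to\infty}2^{\,N_n(ab,\,a'b')/N_n^0}~,\qquad |1-z|=\lim_{n\to\infty}2^{\,N_n(ab',\,a'b)/N_n^0}~.$$
The limits (\ref{formula}) determine all the shapes, and the conjugacy class of the holonomy, up to one simultaneous complex conjugation.
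\end{corollary}

\begin{proof}
Take coordinates in which $u=\infty$, $v=0$ and $p$ is the translation by $1$. Then $[u,v;p^2v,pv]=\log 2$, which gives (\ref{formula}). The formula for $|1-z|$ follows from $1-z=\frac{(a-b)(a'-b')}{(a-a')(b-b')}$. Taking $a=\infty$ in (\ref{formula}), we obtain the ratio of any two Euclidean distances from one finite vertex to two others. Since $|pv-v|=1$, we obtain all distances between finite vertices. These determine the positions of the vertices up to reflection in the real axis. An element of $\Gamma$ is determined by its action on three vertices.
\end{proof}

The dihedral angles of the straightened tetrahedron are the angles of the Euclidean triangle with sides $1,|z|,|1-z|$. When $\mathcal{T}$ is geometric, Corollary \ref{shapes} is thus a formula for the volume maximizer of step (II).

\begin{theorem}\label{closed}
Let $\mathcal{T}$ be any triangulation of a closed hyperbolic $3$--manifold $M$. There exist positive numbers $m_n$ such that, for every edge path $\sigma$ of $\TT$ from a vertex $v$ to a vertex $w$, the limit
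$D(v,w)=\lim_{n\to\infty} N_n(\sigma,\sigma)/m_n$
exists and depends only on $v,w$. Moreover, uniformly in $v,w$,
$$\sqrt{D(v,w)}=\sqrt{\dist(v,w)}+O(1).$$
\end{theorem}

It follows that the translation length of $\gamma\in\Gamma$ is $\ell(\gamma)=\lim_k D(v,\gamma^kv)/k$. If $\gamma'\neq 1$, and $\tau_k,\tau'_k$ are edge paths from $v$ to $\gamma^kv$ and to $\gamma'^kv$, we get
$$\frac{\ell(\gamma)}{\ell(\gamma')}=\lim_{k\to\infty}\,\lim_{n\to\infty}\frac{N_n(\tau_k,\tau_k)}{N_n(\tau'_k,\tau'_k)}~.$$
The common scale is fixed by the fact that the number of vertices $w$ with $D(v,w)\leq t$ is $e^{2t+o(t)}$.

\section{The continuous problem}\label{continuous}

We use the von Neumann trace \cite[Chapter 1]{luck}. For a positive $\Gamma$--equivariant operator $A$ on $L^2$ forms of $\HH$, on $L^2(G)$, or on chains whose cells $\Gamma$ permutes freely, $\tr A$ is the ordinary trace of the compression of $A$ to a fundamental domain. For an equivariant operator $U$ between two such spaces, put $\|U\|_\Gamma^2=\tr U^*U$. Then
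$$\|U^*\|_\Gamma=\|U\|_\Gamma,\qquad \|UV\|_\Gamma\leq\|U\|\,\|V\|_\Gamma,\qquad |\tr UV|\leq\|U\|_\Gamma\|V\|_\Gamma,$$
and $\tr UV=\tr VU$ when $\|U\|_\Gamma$ and $\|V\|_\Gamma$ are finite. If $U$ is defined on $C_i$, then $\|U\|_\Gamma^2=\sum\|Ue\|^2$, summed over one cell $e$ in each orbit. In particular $\|Ue\|\leq\|U\|_\Gamma$ for every cell $e$.

The letter $C$ denotes a positive constant which may change from line to line. Constants never depend on the parameters $n,\mu,r$ or on the operator $A$ below.

\subsection{The spectrum of curl}

Let $\Box$ be the Hodge Laplacian of $\HH$, and let $S=*d$ be the curl, a self--adjoint operator on real $L^2$ $1$--forms. Let $P_\infty$ be the orthogonal projection onto coclosed forms. On functions $\Box\geq 1$, and
\begin{equation}\label{hodge}
x=P_\infty x+d\,\Box^{-1}d^*x~.
\end{equation}
For $0<\mu\leq 1$ put $P_\mu=\mathbf{1}_{[-\mu,\mu]}(S)P_\infty$. These operators commute with $G$.

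Fix an origin $o\in\HH$, and let $d\xi$ be the visual probability measure on $\partial_\infty\HH$ seen from $o$. For each $\xi$, choose oriented upper half--space coordinates $(z_\xi,y_\xi)$ in which $\xi=\infty$ and $o=(0,1)$. Then $y_\xi^2$ is the Poisson kernel, so
\begin{equation}\label{poisson}
\int y_\xi(q)^2\,d\xi=1\quad\text{and}\quad|\log y_\xi(q)|\leq\dist(o,q)\qquad\text{for all } q\in\HH.
\end{equation}
For $s\in\mathbb{R}$, the complex form $\omega_{s,\xi}=y_\xi^{is}\,dz_\xi$ is coclosed, has pointwise norm $\sqrt2\,y_\xi$, and satisfies $*d\omega_{s,\xi}=s\,\omega_{s,\xi}$. For a smooth compactly supported $1$--form $x$, let $\widehat x(s,\xi)=\int_{\HH}\langle x,\omega_{s,\xi}\rangle$. We need the Plancherel theorem for coclosed $1$--forms \cite{camporesi, camporesi-higuchi}.

\begin{fact}\label{plancherel}
There is a constant $\rho_0>0$ such that, for bounded Borel functions $f$,
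$$\langle f(S)P_\infty x,x'\rangle=\rho_0\int_{\mathbb{R}}f(s)\int\widehat x(s,\xi)\,\overline{\widehat{x'}(s,\xi)}\,d\xi\,(1+s^2)\,ds~.$$
The representations of $G$ attached to the various $s\in\mathbb{R}$ are irreducible and pairwise inequivalent. Hence every bounded self--adjoint operator on coclosed forms which commutes with $G$ is a function of $S$.
\end{fact}

Evaluating the kernel on the diagonal, we get for compactly supported $f\geq0$
\begin{equation}\label{density}
\tr f(S)P_\infty=2\rho_0\Vol(M)\int f(s)(1+s^2)\,ds~;\quad\text{so}\quad C^{-1}\mu\leq\|P_\mu\|_\Gamma^2\leq C\mu.
\end{equation}

Fix a real even Schwartz function $\chi$ with $\chi(0)=1$, whose Fourier transform is supported in $[-1,1]$. Let $\Lambda=\chi(\sqrt\Box)$. By finite propagation speed \cite{cgt}, $\Lambda$ has a smooth kernel supported within distance $1$ of the diagonal, and it multiplies any smooth solution of $\Box\omega=s^2\omega$ by $\chi(s)$. It commutes with $d$, $*$ and $G$.

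A \emph{chain of $\HH$} will mean a finite real combination $c$ of points, or of compact piecewise smooth oriented arcs. For a $1$--chain, $|c|$ is the total length, weighted by the absolute values of the coefficients. Define a smooth compactly supported form $\cur{c}$ by
$$\langle\omega,\cur{c}\rangle=\int_c\Lambda\omega\qquad\text{for all }\omega.$$
Then $d^*\cur{c}=\cur{\partial c}$. For a point $q$, the function $\cur{q}$ is radial about $q$, is supported in the unit ball, and has integral $1$. For $1$--chains, define
$$K(c,c')=\frac12\,\mathrm{Re}\int\Big(\int_c d\bar z_\xi\Big)\Big(\int_{c'}dz_\xi\Big)\,d\xi~.$$
This symmetric form is positive semidefinite and depends only on $\partial c$ and $\partial c'$. Invariant kernels of this kind are classical \cite{faraut-harzallah}. Here is the value of ours.

\begin{lemma}\label{kernel}
Put $\psi(q,q')=t\coth t-1$, where $t=\dist(q,q')$. If $c$ is an arc from $q_0$ to $q_1$ and $c'$ is an arc from $q_0'$ to $q_1'$, then $K(c,c)=\psi(q_0,q_1)$ and
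$$2K(c,c')=\psi(q_0,q_1')+\psi(q_1,q_0')-\psi(q_0,q_0')-\psi(q_1,q_1').$$
\end{lemma}

\begin{proof}
Moving the origin to $o'$ divides $|dz_\xi|$ by $y_\xi(o')$ and multiplies $d\xi$ by $y_\xi(o')^2$. So $K$ does not depend on the origin, and we may take $o=q_0$. Let $t=\dist(q_0,q_1)$. If the directions from $o$ to $q_1$ and to $\xi$ make an angle $\theta$, then $|z_\xi(q_1)|=\sin\theta/(\coth t-\cos\theta)$. Therefore
$$K(c,c)=\frac14\int_{-1}^1\frac{1-u^2}{(\coth t-u)^2}\,du=t\coth t-1.$$
The second formula follows by polarization.
\end{proof}

\begin{lemma}\label{estimates}
Let $x$ be a smooth compactly supported $1$--form, and let $c,c'$ be $1$--chains of $\HH$.
\begin{enumerate}[\upshape(i)]
\item $\|P_\mu x\|\leq C\mu^{1/2}\|x\|_{L^1}$ and $\|P_\mu\cur{c}\|\leq C\mu^{1/2}|c|$.
\item $\|S^{-1}(P_\infty-P_\mu)\cur{c}\|\leq C\mu^{-1/2}|c|$.
\item Let $A=f(S)P_\mu$ with $0\leq f\leq1$. If $c,c'$ lie within distance $r\geq1$ of $o$, then
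$$\Big|\langle A\cur{c},\cur{c'}\rangle-\frac{\tr A}{\Vol(M)}K(c,c')\Big|\leq C\mu^2\,r\,|c|\,|c'|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{poisson}) and Minkowski's inequality, $\widehat x(s,\cdot)$ has norm at most $\sqrt2\|x\|_{L^1}$ in $L^2(d\xi)$. Likewise the transform of $\cur{c}$, which is $\chi(s)\int_c\overline{\omega_{s,\xi}}$, has norm at most $|\chi(s)|\,|c|$. So the spectral measure of $P_\infty\cur{c}$ has density at most $C|c|^2$ on all of $\mathbb{R}$. This proves (i) and (ii).

For (iii), note that $|\chi(s)y_\xi^{is}-1|\leq C\mu r$ on $c$ when $|s|\leq\mu$. The transform of $\cur{c}$ therefore differs from $\int_c d\bar z_\xi$ by at most $C\mu r|c|$ in $L^2(d\xi)$, and similarly for $c'$. Insert this into Fact \ref{plancherel}, take real parts, and use (\ref{density}).
\end{proof}

\subsection{Operators invariant under the lattice}

We now extend Lemma \ref{estimates}(iii) to operators which commute only with $\Gamma$. Normalize Haar measure so that $\Gamma\backslash G$ has mass $1$. The norm $\|\cdot\|_{C^k}$ is the supremum norm of the left--invariant derivatives of order at most $k$. We use exponential mixing \cite{moore, kleinbock-margulis}.

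\begin{fact}\label{mixing}
There are $\delta_0\in(0,1]$ and $k\geq 1$ such that, for every smooth real function $w$ of mean zero on $\Gamma\backslash G$ and every $h\in G$,
$$\Big|\int_{\Gamma\backslash G}w(g)w(gh)\,dg\Big|\leq Ce^{-\delta_0\dist(o,ho)}\|w\|^2_{C^k}.$$
\end{fact}

\begin{proposition}\label{schur}
There are $\delta,B>0$, depending only on $\Gamma$, such that the following holds for all small $\mu$. Let $A$ be any $\Gamma$--equivariant operator with $0\leq A\leq P_\mu$. If the $1$--chains $c,c'$ lie within distance $r\geq1$ of $o$, then
$$\Big|\langle A\cur{c},\cur{c'}\rangle-\frac{\tr A}{\Vol(M)}K(c,c')\Big|\leq Ce^{Br}\mu^{1+\delta}\,|c|\,|c'|.$$
\end{proposition}

\begin{proof}
Assume $|c|=|c'|=1$. Write $P=P_\mu$, $x=\cur{c}$, $x'=\cur{c'}$, and note that $A=PAP$. In this proof, $\lesssim$ denotes inequality up to a factor $Ce^{Br}$, where $B$ may increase from line to line. Consider the function on $\Gamma\backslash G$ given by
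$$F(g)=\langle A\,gx,\,gx'\rangle.$$
We compute its mean $\overline F$, and then show that $F(1)$ is close to $\overline F$.

\smallskip
\emph{The mean.} We have $\overline F=\langle\overline Ax,x'\rangle$, where $\overline A=\int_{\Gamma\backslash G}g^{-1}Ag\,dg$. This operator commutes with $G$ and satisfies $0\leq\overline A\leq P$. By Fact \ref{plancherel}, $\overline A=f(S)P$ with $0\leq f\leq 1$. Since $A=PAP$, the operator $A$ has a bounded continuous kernel. The pointwise trace of the kernel of $\overline A$ on the diagonal is the average over $M$ of that of $A$, so $\tr\overline A=\tr A$. Lemma \ref{estimates}(iii) gives
\begin{equation}\label{mean}
\Big|\overline F-\frac{\tr A}{\Vol(M)}K(c,c')\Big|\lesssim\mu^2.
\end{equation}

\smallskip
\emph{Derivatives.} Put $w=F-\overline F$. A left--invariant derivative of $F$ of order at most $k$ is a sum of terms $\langle A\,gx_1,gx_1'\rangle$, where $x_1,x_1'$ are iterated Lie derivatives of $x,x'$ along fixed Killing fields. These fields and their covariant derivatives are $O(e^r)$ on the supports of $x$ and $x'$. Hence $\|x_1\|_{L^1},\|x_1'\|_{L^1}\lesssim1$, and Lemma \ref{estimates}(i) gives
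\begin{equation}\label{smooth}
\|w\|_{C^k}\lesssim\mu.
\end{equation}

\smallskip
\emph{The variance.} For any $L^2$ form $\omega$ we have $|\langle\omega,gx\rangle|\leq\int|\omega|(gq)\,|x|(q)\,dq$. By Minkowski's inequality,
\begin{equation}\label{bessel}
\int_G\langle\omega,gx\rangle^2\,dg\leq C\|x\|_{L^1}^2\|\omega\|^2.
\end{equation}
Thus $T\varphi=\int_G\varphi(g)\,gx\,dg$ defines a bounded equivariant operator from $L^2(G)$ to $L^2$ forms, with $\|T\|_\Gamma=\|x\|$. Define $T'$ in the same way from $x'$. Let $W=Tw{T'}^*$, where $w$ acts by multiplication, so that
$$W\omega=\int_Gw(g)\,\langle\omega,gx'\rangle\,gx\,dg~.$$
For any bounded $\Gamma$--equivariant $U$, the trace $\tr UW=\tr({T'}^*UTw)$ is the Hilbert--Schmidt inner product of the restrictions of $UTw$ and $T'$ to a fundamental domain in $G$. That is,
\begin{equation}\label{trace}
\tr UW=\int_{\Gamma\backslash G}w(g)\,\langle Ugx,gx'\rangle\,dg~.
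\end{equation}
Taking $U=A$, and using (\ref{density}), we find
\begin{equation}\label{variance}
\int w^2=\int wF=\tr(A\cdot PWP)\leq C\mu^{1/2}\,\|PWP\|_\Gamma~.
\end{equation}
Taking $U=PW^*P$ in (\ref{trace}), and using that $P$ commutes with $G$, we find
$$\|PWP\|_\Gamma^2=\int_G\Big(\int_{\Gamma\backslash G}w(g)w(gh)\,dg\Big)\langle Px,hx\rangle\,\langle Px',hx'\rangle\,dh~.$$
Split this integral at $\dist(o,ho)=\frac14\log\frac1\mu$. The inner region has measure $O(\mu^{-1/2})$. On it the integrand is $\lesssim\mu^2\cdot\mu\cdot\mu$, by (\ref{smooth}) and Lemma \ref{estimates}(i). On the outer region, the factor in parentheses is $\lesssim\mu^{2+\delta_0/4}$ by Fact \ref{mixing}. The product of the other two factors has $L^1$ norm $\lesssim\|Px\|\,\|Px'\|\lesssim\mu$, by (\ref{bessel}) and Cauchy--Schwarz. Altogether $\|PWP\|_\Gamma^2\lesssim\mu^{3+\delta_0/4}$, and (\ref{variance}) yields
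$$\|w\|_{L^2}\lesssim\mu^{1+\delta_0/16}.$$

\smallskip
\emph{The value at the identity.} Average $w$ over a small ball of radius $t$ about the identity in the $6$--dimensional group $G$. By (\ref{smooth}) and Cauchy--Schwarz,
$$|w(1)|\lesssim\mu t+t^{-3}\mu^{1+\delta_0/16}.$$
Take $t=\mu^{\delta}$ with $\delta=\delta_0/64$. Then $|F(1)-\overline F|\lesssim\mu^{1+\delta}$, and (\ref{mean}) finishes the proof.
\end{proof}

\section{From forms to chains}\label{discrete}

After an isotopy we may assume that $\mathcal{T}$ is piecewise smooth. Each tetrahedron $t$, triangle $f$, edge $e$ and vertex $v$ of $\TT$ has a dual cell in $\HH$: a point $t^*$, an arc $f^*$, a compact polygon $e^*$ and a region $v^*$. The polygons form a simply connected complex $X$ on which $\Gamma$ acts freely and cocompactly. If $v$ is ideal, then $v^*$ contains a horoball centered at $v$.

For a function $\varphi$ and a $1$--form $\omega$, define chains of $\TT$ by
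$$I_0\varphi=\sum_v\Big(\int_{v^*}\Lambda\varphi\Big)v,\quad I_1\omega=\sum_e\Big(\int_{e^*}*\Lambda\omega\Big)e,\quad I_2\omega=\sum_f\Big(\int_{f^*}\Lambda\omega\Big)f.$$
The maps $I_1,I_2$ are equivariant. They are bounded on $L^2$, because the unit neighborhoods of the cells of $X$ have bounded overlap. With the usual orientations of dual cells, Stokes' theorem gives
\begin{equation}\label{stokes}
\partial I_2\omega=I_1S\omega~,\qquad\partial I_1\omega=I_0d^*\omega~.
\end{equation}
The first identity holds on the domain of $S$. We use the second only for smooth compactly supported $\omega$, for which both sides are finite chains.

From now on $n$ is large, and
$$\lambda=n^{-1/2},\qquad R=\log(1/\lambda).$$
In the cusped case let $E=(1-\Delta/L)^{n/2}$. In the closed case let $E$ be this operator composed with the orthogonal projection of $C_1$ onto $\ker\partial$. In both cases $E$ is self--adjoint, $\|E\|\leq1$, and $E\partial=(1-\partial\partial^*/L)^{n/2}\partial$ on $C_2$. Since $u(1-u/L)^n\leq L/n$ on $[0,L]$, we have
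\begin{equation}\label{damp}
\|E\partial\|\leq C\lambda.
\end{equation}
By (\ref{stokes}), $I_1(P_\infty-P_\mu)=\partial I_2S^{-1}(P_\infty-P_\mu)$. Lemma \ref{estimates}(ii) then shows that, for every $1$--chain $c$ of $\HH$,
\begin{equation}\label{high}
\|EI_1(P_\infty-P_\mu)\cur{c}\|\leq C\lambda\mu^{-1/2}|c|.
\end{equation}

We will apply Proposition \ref{schur} to the operator
\begin{equation}\label{operator}
A_\mu=P_\mu I_1^*E^2I_1P_\mu~.
\end{equation}
It satisfies $0\leq A_\mu\leq\|I_1\|^2P_\mu$, and the fixed factor $\|I_1\|^2$ only affects constants. The proposition is useful only if $\tr A_\mu$ is not too small. The next lemma deduces this from an \emph{upper} bound on $E$.

\begin{lemma}\label{lower}
Let $j\geq0$, and suppose that $\|E\|_\Gamma^2\leq C\lambda R^j$ for all large $n$. Then, for large $n$ and all $\mu\in[\lambda,1]$,
$$\tr A_\mu\geq C^{-1}\lambda R^{-2j}.$$
\end{lemma}

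\begin{proof}
Let $Y=I_2P_\lambda$, and let $|\partial|$ be the modulus of $\partial:C_2\to C_1$. Define a measure on $[0,\sqrt L]$ by $\nu(J)=\|\mathbf{1}_J(|\partial|)Y\|^2_\Gamma$. Since $\partial Y=I_1P_\lambda S$,
\begin{equation}\label{integral}
\lambda^2\tr A_\mu\geq\lambda^2\|EI_1P_\lambda\|_\Gamma^2\geq\|E\partial Y\|_\Gamma^2=\int u^2(1-u^2/L)^n\,d\nu(u).
\end{equation}
We locate the mass of $\nu$ by three estimates.

First, by (\ref{density}),
\begin{equation}\label{nu1}
\int u^2\,d\nu(u)=\|\partial Y\|_\Gamma^2\leq C\lambda^3.
\end{equation}

Second, the projection $\mathbf{1}_{(0,u]}(|\partial|)$ has the same trace as the projection $\mathbf{1}_{(0,u^2]}(\partial\partial^*)$ of $C_1$. For small $u$, the latter is at most $CE^2$, where $E$ is taken at the index $\lceil u^{-2}\rceil$. The hypothesis and the bound $\|Y\|\leq C$ give
\begin{equation}\label{nu2}
\nu((0,u])\leq Cu\log^j(1/u).
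\end{equation}

Third, we claim that
\begin{equation}\label{nu3}
\nu((0,\infty))\geq C^{-1}\lambda.
\end{equation}
The sequence $C_3\to C_2\to C_1$ is the $\ell^2$ cochain complex of $X$. Its first map is bounded below because $\Gamma$ is not amenable. It is exact at $C_2$ because the first $L^2$ Betti number of $M$ vanishes \cite{lott-luck}. The orthogonal projection $Z$ of $C_2$ onto $(\ker\partial)^\perp$ is therefore
$$Z=1-U\partial^*,\qquad\text{where } U=\partial(\partial^*\partial)^{-1}:C_3\to C_2\text{ is bounded}.$$
Take an edge path $\beta^*$ of $X$ from $t_0^*$ to $t_1^*$, and let $\beta\in C_2$ be the corresponding chain of triangles. Then $\partial^*\beta=\pm(t_1-t_0)$, so
$$\|Y^*U\partial^*\beta\|\leq2\|Y^*U\|_\Gamma\leq C\|P_\lambda\|_\Gamma$$
with $C$ independent of the path. On the other hand $Y^*\beta=P_\lambda\cur{\beta^*}$. By Lemmas \ref{kernel} and \ref{estimates}(iii), the ratio $\|Y^*\beta\|^2/\|P_\lambda\|_\Gamma^2$ tends to $\psi(t_0^*,t_1^*)/\Vol(M)$ as $\lambda\to0$. Fix a path whose endpoints are far enough apart. Then $\|Y^*Z\beta\|\geq\|P_\lambda\|_\Gamma$ for small $\lambda$. As $\beta$ is a fixed finite chain, it follows that $\|Y^*Z\|_\Gamma\geq C^{-1}\lambda^{1/2}$. This is (\ref{nu3}), since $\nu((0,\infty))=\|ZY\|_\Gamma^2$.

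By (\ref{nu1}), (\ref{nu2}) and (\ref{nu3}), for a large enough constant $C'$ the interval $[\lambda R^{-j}/C',\,C'\lambda]$ has $\nu$--measure at least $C^{-1}\lambda$. On this interval the integrand in (\ref{integral}) is at least $C^{-1}\lambda^2R^{-2j}$. The lemma follows.
\end{proof}

\section{Finding the shapes}\label{cusped}

In this section $M$ has cusps, and we prove Theorem \ref{main}. Multiplicative constants may depend on the paths $\sigma,\sigma'$, but exponents do not. For $a\neq b$, parametrize the geodesic from $a$ to $b$ by arclength as $\alpha:\mathbb{R}\to\HH$, and let $c_r=\alpha([-r,r])$. Define $c'_r$ in the same way from $a',b'$.

\begin{lemma}\label{truncate}
Let $\sigma$ be an edge path from $a$ to $b\neq a$. For $\lambda\leq\mu\leq1$,
$$\|E\sigma-EI_1P_\mu\cur{c_R}\|\leq CR\lambda\mu^{-1/2}.$$
\end{lemma}

\begin{proof}
Since $\Gamma\backslash X$ is compact and both ends of $\alpha$ go into cusps, $\alpha(\pm t)$ is at distance at least $t-C$ from $X$ for $t>0$. So for large $R$, the finite chain $I_1\cur{c_R}$ does not depend on $R$. The functions $\Lambda\cur{\alpha(R)}$ and $\Lambda\cur{\alpha(-R)}$ have integral $1$, and are supported in $b^*$ and $a^*$ respectively. By (\ref{stokes}), $\partial I_1\cur{c_R}=b-a$. As $\TT$ is simply connected, $\sigma-I_1\cur{c_R}=\partial\eta$ for a finite $2$--chain $\eta$ independent of $R$. By (\ref{damp}),
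$$\|E\sigma-EI_1\cur{c_R}\|\leq C\lambda.$$

Next, by (\ref{hodge}), $\cur{c_R}-P_\infty\cur{c_R}=d\,\Box^{-1}(\cur{\alpha(R)}-\cur{\alpha(-R)})$. At distance $t>1$ from a point $q$, the radial form $d\,\Box^{-1}\cur{q}$ has norm $1/(4\pi\sinh^2t)$, by the divergence theorem. Its $L^2$ norm outside the ball of radius $t\geq 2$ is thus $O(e^{-t})$. The map $I_1$ only sees the unit neighborhood of $X$, so
$$\|I_1\cur{c_R}-I_1P_\infty\cur{c_R}\|\leq Ce^{-R}=C\lambda.$$
We conclude by (\ref{high}), since $|c_R|=2R$.
\end{proof}

Taking $\mu=\lambda$ and using Lemma \ref{estimates}(i), we get
\begin{equation}\label{upper}
\|E\sigma\|\leq CR\lambda^{1/2}.
\end{equation}
This bound also holds if $a=b$, for then $\sigma$ is a boundary and (\ref{damp}) applies. Summing over one edge in each orbit gives $\|E\|_\Gamma^2\leq C\lambda R^2$. By Lemma \ref{lower},
\begin{equation}\label{tracebound}
\tr A_\mu\geq C^{-1}\lambda R^{-4}\qquad\text{for }\lambda\leq\mu\leq1.
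\end{equation}

The segments $c_R,c_R'$ are too long for Proposition \ref{schur}. We now show that their ends contribute little. This is where the four vertices must be distinct. We use the distance formula in the upper half--space,
\begin{equation}\label{distance}
2\cosh\dist\big((z,y),(z',y')\big)=\frac{|z-z'|^2+y^2+y'^2}{yy'}~,
\end{equation}
together with the estimates $\psi\leq\min(t,t^2)$ and $\psi=\log(2\cosh t)-1+O(e^{-t})$ for points at distance $t$.

\begin{lemma}\label{ends}
Let $a,b,a',b'$ be distinct vertices, and let $A$ be $\Gamma$--equivariant with $0\leq A\leq P_\mu$. For $1\leq r\leq R$,
$$\big|\langle A\cur{c_R},\cur{c'_R}\rangle-\langle A\cur{c_r},\cur{c'_r}\rangle\big|\leq C\mu R^3\big(e^{-r/4}+\mu^{1/2}\big).$$
\end{lemma}

\begin{proof}
The difference is a sum of four terms, one for each end. By symmetry it is enough to bound $\langle A\cur{u},\cur{u'}\rangle$, where $u=\alpha([-R,-r])$ and $u'$ is a subsegment of $c_R'$.

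Take coordinates in which $a=\infty$ and the translation $p:z\mapsto z+1$ belongs to $\Gamma$. Then $u$ is a vertical segment at height at least $C^{-1}e^r$. Since $a',b'\neq\infty$, the segment $u'$ lies in a fixed set which is bounded in the Euclidean sense. Let $J=\lceil e^{r/2}\rceil$ and $\overline u=\frac1J\sum_{j=0}^{J-1}p^ju'$. Because $A$ commutes with $p$,
\begin{equation}\label{average}
\langle A\cur{u},\cur{u'}\rangle=\langle A\cur{u},\cur{\overline u}\rangle+\frac1J\sum_{j=0}^{J-1}\langle A\cur{p^ju-u},\cur{p^ju'}\rangle.
\end{equation}
We show that $p^ju-u$ and $\overline u$ are small for the form $K$.

For $0\leq j<J$, the map $p^j$ moves each endpoint of $u$ by at most $Ce^{-r/2}$. As $K$ depends only on boundaries, Lemma \ref{kernel} gives
$$K(p^ju-u,\,p^ju-u)\leq Ce^{-r}.$$

Let $q,q'$ be endpoints of $u'$, possibly equal, at heights $y,y'$. For $j$ larger than a constant, (\ref{distance}) gives
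$$\psi(q,p^jq')=2\log j-\log y-\log y'-1+O(1/j).$$
The main terms cancel in Lemma \ref{kernel}, so $K(u',p^ju')=O(1/j)$. For the remaining $j$ we have $|K(u',p^ju')|\leq K(u',u')\leq2R$. Hence
$$K(\overline u,\overline u)\leq C(R+\log J)/J\leq CRe^{-r/2}.$$

Every chain $c$ in (\ref{average}) has $|c|\leq CR$ and lies within distance $CR$ of $o$. By Lemma \ref{estimates} it satisfies both
$$\|P_\mu\cur{c}\|\leq C\mu^{1/2}R\qquad\text{and}\qquad\|P_\mu\cur{c}\|^2\leq C\mu\big(K(c,c)+\mu R^3\big).$$
Use the first bound for $u$ and $p^ju'$, and the second for $\overline u$ and $p^ju-u$. Since $|\langle Ax,x'\rangle|\leq\|P_\mu x\|\,\|P_\mu x'\|$, the lemma follows from (\ref{average}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take coordinates in which $a,b,a',b'$ are finite. The endpoints of $c_r$ and $c'_r$ are within Euclidean distance $O(e^{-r})$ of these four points. Insert (\ref{distance}) into Lemma \ref{kernel}. The heights cancel, leaving
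\begin{equation}\label{cross}
K(c_r,c_r')=[a,b;a',b']+O(e^{-r}).
\end{equation}

Let $\mu\geq\lambda$ be small, and put $m=\tr A_\mu/\Vol(M)$, so that $m\leq C\mu$. Take $r=\theta\log(1/\mu)$, where $\theta\in(0,1)$ is fixed so that $B\theta\leq\delta/2$. Then $r\leq R$, and the segments $c_r,c_r'$ lie within distance $r+C$ of $o$. Lemma \ref{ends}, Proposition \ref{schur} and (\ref{cross}) give
\begin{equation}\label{almost}
\langle A_\mu\cur{c_R},\cur{c_R'}\rangle=m\,[a,b;a',b']+O(R^3\mu^{1+\delta_1}),
\end{equation}
where $\delta_1=\min(\delta/2,\theta/4)$.

Now fix $\varepsilon>0$ with $(1-\varepsilon)(1+\delta_1)\geq1+\varepsilon/2$, and take $\mu=\lambda^{1-\varepsilon}$. By Lemma \ref{truncate} and (\ref{upper}),
$$L^{-n}N_n(\sigma,\sigma')=\langle E\sigma,E\sigma'\rangle=\langle A_\mu\cur{c_R},\cur{c_R'}\rangle+O(R^2\lambda^{1+\varepsilon/2}).$$
Together with (\ref{almost}), this yields
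$$L^{-n}N_n(\sigma,\sigma')=m\,[a,b;a',b']+O(R^3\lambda^{1+\varepsilon/2}).$$
Put $m_n=L^nm$, which does not depend on $\sigma,\sigma'$. By (\ref{tracebound}), $m_n$ is positive for large $n$, and the error after division by $m$ is $O(R^7\lambda^{\varepsilon/2})$. This is $O(n^{-\kappa})$ with $\kappa=\varepsilon/5$.
\end{proof}

\section{Closed manifolds}\label{compact}

We now prove Theorem \ref{closed}. Edges are compact, so a finite chain of $\TT$ is also a chain of $\HH$, and $\cur{\cdot}$ extends to a bounded equivariant operator on $C_0$ and on $C_1$. We can no longer push the endpoints of a path into cusps. Instead we spread them out by a random walk.

For each vertex $v$, the finite $0$--chain $I_0\cur{v}$ has coefficient sum $1$. Choose, equivariantly in $v$, a finite $1$--chain $Hv$ with $\partial Hv=I_0\cur{v}-v$. This defines a bounded operator $H:C_0\to C_1$. For a finite $1$--chain $\tau$, the chain $I_1\cur{\tau}-\tau-H\partial\tau$ is a finite cycle by (\ref{stokes}), hence a boundary. With (\ref{hodge}) we obtain
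\begin{equation}\label{homotopy}
\tau=I_1P_\infty\cur{\tau}+U\partial\tau+\partial\eta,
\end{equation}
where $\eta$ is a finite $2$--chain depending on $\tau$, and $U=I_1d\,\Box^{-1}\cur{\cdot}-H$ is a bounded equivariant operator from $C_0$ to $C_1$.

Let $Q=1-\partial\partial^*/L$ on $C_0$. Since $\Gamma$ is not amenable, $0\leq Q\leq\rho$ for some $\rho<1$. The operator $1-\Delta/L$ has the same bound on $\mathrm{im}\,\partial^*=(\ker\partial)^\perp\subset C_1$. So for an edge path $\sigma$ from $v$ to $w$,
\begin{equation}\label{exact}
L^{-n}N_n(\sigma,\sigma)=\|E\sigma\|^2+O(\rho^n).
\end{equation}
For $k\geq1$ define
$$V_k=-L^{-1}\partial^*(1+Q+\dots+Q^{k-1})\qquad\text{and}\qquad\sigma_k=\sigma+V_k(w-v).$$
The norms $\|V_k\|$ are bounded. The chain $\sigma_k$ is finite, and it satisfies $\partial\sigma_k=Q^k(w-v)$ and $E\sigma_k=E\sigma$. Moreover
$$\|EU\partial\sigma_k\|\leq2\|EUQ^k\|_\Gamma\leq2\|U\|\,\rho^k\,\|E\|_\Gamma.$$
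Apply $E$ to (\ref{homotopy}) with $\tau=\sigma_k$, and use (\ref{damp}) and (\ref{high}). For $\lambda\leq\mu\leq1$ we get
\begin{equation}\label{closedapprox}
\|E\sigma-EI_1P_\mu\cur{\sigma_k}\|\leq C\rho^k\|E\|_\Gamma+C_{\sigma,k}\,\lambda\mu^{-1/2},
\end{equation}
where $C$ does not depend on $\sigma$ or $k$.

First take $\mu=\lambda$, and let $\sigma$ run over one edge in each orbit. By Lemma \ref{estimates}(i), $\|E\|_\Gamma\leq C\rho^k\|E\|_\Gamma+C'\lambda^{1/2}$, with $C'$ depending on $k$. Fixing $k$ large, we deduce that $\|E\|_\Gamma^2\leq C\lambda$. So Lemma \ref{lower} applies with $j=0$.

Next take $\mu=\lambda^{1-\varepsilon}$, where $\varepsilon>0$ and $(1-\varepsilon)(1+\delta)>1$. Put $m=\tr A_\mu/\Vol(M)$ and $m_n=L^nm$. By Lemma \ref{lower}, $m\geq C^{-1}\lambda$, and thus $\|E\|_\Gamma\leq C\sqrt m$. For fixed $\sigma$ and $k$, Proposition \ref{schur} gives
$$\|EI_1P_\mu\cur{\sigma_k}\|^2=m\,\big(K(\sigma_k,\sigma_k)+o(1)\big)\qquad\text{as } n\to\infty.$$
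By (\ref{closedapprox}),
$$\limsup_{n\to\infty}\Big|\frac{\|E\sigma\|}{\sqrt m}-K(\sigma_k,\sigma_k)^{1/2}\Big|\leq C\rho^k.$$
Since $k$ is arbitrary, $\|E\sigma\|/\sqrt m$ converges as $n\to\infty$. By (\ref{exact}),
$$\lim_{n\to\infty}\frac{N_n(\sigma,\sigma)}{m_n}=\lim_{k\to\infty}K(\sigma_k,\sigma_k).$$
The right side depends only on the chains $\partial\sigma_k$, hence only on $v,w$. Call it $D(v,w)$.

It remains to compare $\sigma_k$ with $\sigma$. For every vertex $v$ and every $\mu\in(0,1]$, we have $\|P_\mu\cur{V_kv}\|\leq C\|P_\mu\|_\Gamma$ with $C$ independent of $v$ and $k$. Letting $\mu\to0$ in Lemma \ref{estimates}(iii), we get $K(V_kv,V_kv)\leq C$. By the triangle inequality and Lemma \ref{kernel},
$$\big|K(\sigma_k,\sigma_k)^{1/2}-\psi(v,w)^{1/2}\big|\leq C$$
uniformly in $v,w,k$. Since $|\psi(v,w)-\dist(v,w)|\leq1$, this proves Theorem \ref{closed}. \qed

\medskip

Two comments on the scope of these results are in order. First, the numbers (\ref{count}) depend only on $\TT$. By Selberg's lemma, the theorems therefore apply to triangulations invariant under any lattice in $\mathrm{Isom}(\HH)$. For example, take a manifold with convex ideal polyhedral boundary, as in \cite{gueritaud}, whose interior dihedral angles are integer submultiples of $\pi$. Any ideal triangulation of it containing the boundary edges can be unfolded by reflections, and Corollary \ref{shapes} then gives its shapes. The argument does not cover other dihedral angles.

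Second, the existence of the hyperbolic structure is an assumption here, and is not reproved. Nor do we claim an efficient algorithm: the part of $\TT$ involved in $N_n$ grows exponentially with $n$, while the error bound in Theorem \ref{main} decays like a power of $n$.

\end{document}
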